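\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,theorem}

\newcommand{\id}{\mathit{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{break}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
{\theorembodyfont{\rmfamily} \newtheorem{Exa}[Def]{Example}}
{\theorembodyfont{\rmfamily} \newtheorem{Rem}[Def]{Remark}}
\newenvironment{proof}{\par\noindent\textbf{Proof:} }
  {\nopagebreak\hfill$\square$\par\medskip}

\title{Involutions on $S[\Omega M]$ without operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The algebra used to study a manifold $M$ and its automorphisms comes with
involutions twisted by bundles. In surgery theory the ring is $\Z[\pi_1M]$, and
a bundle $\xi$ enters through the sign in the involution $g\mapsto\pm g^{-1}$.
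In the algebraic $K$-theory of spaces the ring is $S[\Omega M]$, and twisted
dualities have been studied by Vogell~\cite{Vog} and by Weiss and
Williams~\cite{WW}. Constructions such as real topological Hochschild homology,
see~\cite{DMPR}, take as input an orthogonal ring spectrum with a strict
involution.

In his thesis, Kro shows that every vector bundle $\xi$ over $M$ gives such an
involution on a model for $S[\Omega M]$, see theorem~4.3.26 in~\cite{Kro}. On
homotopy groups it reverses a loop $\gamma$ and applies the parallel transport
$P(\gamma)$ to the suspension coordinates. The difficulty is that $P(\gamma)$
acts on the fiber $E$ of $\xi$, and not on the spaces $V$ indexing the spectrum.
Kro organizes the embeddings of $E$ in $V$ into an operad in orthogonal spectra.
He proves that this operad is equivalent to the operad for monoids with
involution, constructs a special cofibrant replacement for it, and rectifies by
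a bar construction.

The purpose of this paper is to give a direct proof of Kro's theorem. We attach
to each loop $\gamma$ a path $a$ in $GL(V\oplus E)$ which starts at $P(\gamma)$
and ends in $GL(V)$. The endpoint does act on $S^V$, and the involution is
\[
(\gamma,a,v)\mapsto(\bar{\gamma},a^{-1},a(1)v)\quad.
\]
All the required identities hold strictly. The space of choices for $a$ becomes
highly connected as $V$ grows, so the stable homotopy type is unchanged. The
path $a$ is also the homotopy which identifies the involution on homotopy
groups. From homotopy theory we need only path fibrations, the connectivity of
$O(k)\rightarrow O(k+1)$, and Whitehead's theorem.

The author knows of no earlier proof of the theorem other than Kro's, but there
is related work in the language of $\infty$-categories. Calm\`es et
al.~\cite{CDH} study dualities on parametrized spectra, and in their section~3.1
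they give a criterion for a duality to come from an involution on an
$E_1$-algebra. Hahn and Shi~\cite{HS}, and recently Basu and Das~\cite{BD},
obtain algebras with involution as Thom spectra. These involutions are homotopy
coherent, so a proof along such lines needs a rectification theorem in addition
to the general theory.

Our ingredients have a history. That the groups $O(V)$ are strictly commutative
under direct sum, when viewed as a functor of $V$, was exploited by Boardman and
Vogt~\cite{BV}; see also example~2.3.6 in~\cite{Sch}. Passing from a
multiplicative functor $X$ to the ring spectrum $X(V)_+\wedge S^V$ is standard,
see section~4.1 in~\cite{Sch}. The formulation of the theorem and the use of
convex combinations of connections are taken from~\cite{Kro}. What appears to be
new is the choice of $X$ and its involution. No result proved in~\cite{Kro} is
used.

Section~\ref{sect:def} recalls the definitions needed to state the theorem.
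Section~\ref{sect:constr} constructs the ring spectrum with involution, and
section~\ref{sect:htpy} identifies its homotopy groups. In
section~\ref{sect:main} we compare different choices and deduce the main result,
theorem~\ref{Thm:main}.

\section{Basic definitions}\label{sect:def}

In this section we describe ring spectra with involution level by level, and
recall the involution $\iota$ which is to be realized. Spaces are compactly
generated, and $I=[0,1]$. The letters $V$ and $W$ denote finite dimensional real
inner product spaces. The group $GL(V)$ acts continuously on the one-point
compactification $S^V$, fixing the base point $\infty$.

We use the external description of ring spectra from \S22 in~\cite{MMSS}.

\begin{Def}\label{Def:ring}
An orthogonal ring spectrum is a continuous functor $L$ from finite dimensional
real inner product spaces and isometric isomorphisms to based spaces, together
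with natural based maps
\[
\eta:S^V\rightarrow L(V)\quad\text{and}\quad
L(V)\wedge L(W)\rightarrow L(V\oplus W)\;,\;(x,y)\mapsto xy\quad.
\]
The product must be associative, with $\eta(0)\in L(0)$ as a two-sided unit, and
must satisfy
\[
\eta(v)\eta(w)=\eta(v,w)\quad\text{and}\quad\chi(\eta(v)y)=y\eta(v)\quad,
\]
where $\chi:L(V\oplus W)\rightarrow L(W\oplus V)$ is induced by the twist. An
involution on $L$ is a natural based map $\tau:L(V)\rightarrow L(V)$ such that
\[
\tau^2=\id\quad,\quad\tau\eta=\eta\quad\text{and}\quad
\chi\tau(xy)=\tau(y)\tau(x)\quad.
\]
\end{Def}

The structure maps of the underlying orthogonal spectrum are
$(x,w)\mapsto x\eta(w)$. An involution commutes with these, since
$\tau(x\eta(w))=\chi(\eta(w)\tau(x))=\tau(x)\eta(w)$. It therefore acts on the
homotopy groups $\pi_qL=\operatorname{colim}_k\pi_{q+k}L(\R^k)$. By an
\textit{equivalence} of ring spectra with involution we mean a natural map which
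preserves $\eta$, the product and $\tau$, and which is a $\pi_*$-isomorphism.
This is the notion of equivalence in Kro's theorem.

For a topological monoid $G$, the ring spectrum $S[G]$ is given by
$S[G](V)=G_+\wedge S^V$, with $\eta(v)=(1,v)$ and $(g,v)(h,w)=(gh,(v,w))$.

\begin{Def}
An involution on a topological monoid $G$ is a continuous map $g\mapsto\bar{g}$
with $\bar{\bar{g}}=g$ and $\overline{gh}=\bar{h}\bar{g}$. A transport on such a
monoid consists of a finite dimensional real vector space $E$, called the fiber,
and a continuous map $P:G\rightarrow GL(E)$ with
\[
P(gh)=P(h)P(g)\quad\text{and}\quad P(\bar{g})=P(g)^{-1}\quad.
\]
\end{Def}

Notice that $\bar{1}=1$ and $P(1)=1$.

\begin{Exa}\label{Exa:loops}
Let $M$ be a smooth manifold with base point $m_0$. As in subsection~4.3.2
of~\cite{Kro}, we let $\Omega M$ be the geometric realization of the simplicial
monoid of piecewise smooth families of Moore loops at $m_0$. Reversal of loops
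is an involution on this monoid. A connection $\nabla$ on a vector bundle $\xi$
over $M$ gives, by parallel transport, a transport $P_{\nabla}$ with fiber
$\xi_{m_0}$. It is continuous because solutions of linear differential equations
depend continuously on parameters. For the same reason, if $\nabla_0$ and
$\nabla_1$ are connections on $\xi$ and $\nabla_s=(1-s)\nabla_0+s\nabla_1$, then
$P_{\nabla_s}(\gamma)$ is continuous in $(s,\gamma)$. We use nothing else about
this model for the loop space.
\end{Exa}

\begin{Def}\label{Def:iota}
Let $P$ be a transport on $G$ with fiber $E$, and identify $E$ with $\R^n$ by
choosing a basis. Define
\[
\bar{P}:G_+\wedge S^k\wedge S^n\rightarrow G_+\wedge S^{k+n}
\quad\text{by}\quad\bar{P}(g,v,e)=(\bar{g},(v,P(g)e))\quad.
\]
The map $\iota:\pi_qS[G]\rightarrow\pi_qS[G]$ takes the class of
$\alpha:S^{q+k}\rightarrow G_+\wedge S^k$ to the class of
$\bar{P}\circ(\alpha\wedge\id_{S^n})$.
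\end{Def}

Suspending $\alpha$ suspends this composite, up to the same permutation of
coordinates in source and target, so $\iota$ is well defined. For $G=\Omega M$
this is definition~4.3.1 in~\cite{Kro}, with the new coordinates written last in
both source and target. On $\pi_0S[\Omega M]=\Z[\pi_1M]$ it sends $g$ to
$\pm g^{-1}$, with the sign given by $w_1(\xi)$.

\section{The construction}\label{sect:constr}

Fix a topological monoid $G$ with involution and a transport $P$ with fiber $E$.
We will now write down a ring spectrum with involution, $R=R(G,P)$.

We use the following convention. Given a direct sum of vector spaces, an
automorphism of the sum of some of the summands is extended by the identity on
the other summands, and keeps its name. Thus $GL(V)$ and $GL(E)$ are subgroups
of $GL(V\oplus E)$, while $GL(V\oplus E)$ and $GL(W\oplus E)$ are subgroups of
$GL(V\oplus W\oplus E)$. Paths in a group are multiplied and inverted
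\textit{pointwise}, and $1$ also denotes the constant path at the identity.

\begin{Def}\label{Def:R}
Let $X(V)$ be the space of pairs $(g,a)$, where $g\in G$ and
$a:I\rightarrow GL(V\oplus E)$ is a path with
\[
a(0)=P(g)\quad\text{and}\quad a(1)\in GL(V)\quad.
\]
Put $R(V)=X(V)_+\wedge S^V$. An isometric isomorphism $f:V\rightarrow V'$ sends
$(g,a,v)$ to $(g,(f\oplus\id_E)a(f\oplus\id_E)^{-1},fv)$. Define the unit, the
product, the involution and a projection $p:R\rightarrow S[G]$ by
\begin{align*}
\eta(v)&=(1,1,v)\quad,\\
(g,a,v)(h,b,w)&=(gh,ba,(v,w))\quad,\\
\tau(g,a,v)&=(\bar{g},a^{-1},a(1)v)\quad,\\
p(g,a,v)&=(g,v)\quad.
\end{align*}
\end{Def}

Here $ba$ is a path in $GL(V\oplus W\oplus E)$. The two factors share the
summand $E$, so their order matters.

\begin{Prop}\label{Prop:ring}
$R$ is an orthogonal ring spectrum with involution $\tau$, and $p$ is a map of
orthogonal ring spectra.
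\end{Prop}

\begin{proof}
We first check the conditions on the endpoints. The path $ba$ starts at
$P(h)P(g)=P(gh)$ and ends at
\begin{equation}\label{eq:end}
(ba)(1)=a(1)\oplus b(1)\in GL(V\oplus W)\quad.
\end{equation}
The path $a^{-1}$ starts at $P(g)^{-1}=P(\bar{g})$ and ends in $GL(V)$. Hence
the formulas define continuous based maps. They are natural because conjugation
respects products and inverses; for $\tau$ we also use that
$(fa(1)f^{-1})(fv)=f(a(1)v)$.

Both ways of multiplying $(g,a,v)$, $(h,b,w)$ and $(l,c,u)$ give
$(ghl,cba,(v,w,u))$, so the product is associative. With our convention, $\chi$
interchanges $v$ and $w$ and leaves the expression for the path unchanged. All
conditions on $\eta$ now follow from
\[
\eta(v)(h,b,w)=(h,b,(v,w))\quad\text{and}\quad(h,b,w)\eta(v)=(h,b,(w,v))\quad.
\]
The formulas also show that $p$ preserves unit and product, and that
$\tau\eta=\eta$. Next we have
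\[
\tau^2(g,a,v)=(g,a,a(1)^{-1}a(1)v)=(g,a,v)\quad.
\]
Finally, let $x=(g,a,v)$ and $y=(h,b,w)$. Using~\eqref{eq:end} in the first
line, we get
\begin{align*}
\tau(xy)&=\big(\bar{h}\bar{g},\,a^{-1}b^{-1},\,(a(1)v,b(1)w)\big)\quad,\\
\tau(y)\tau(x)&=\big(\bar{h}\bar{g},\,a^{-1}b^{-1},\,(b(1)w,a(1)v)\big)\quad.
\end{align*}
Thus $\chi\tau(xy)=\tau(y)\tau(x)$.
\end{proof}

\section{The homotopy groups of $R$}\label{sect:htpy}

In this section we show that $p$ identifies $\pi_*R$ with $\pi_*S[G]$, and
$\tau_*$ with $\iota$. As above we identify $E$ with $\R^n$.

A map is \textit{$m$-connected} if, for all base points, it is bijective on
$\pi_i$ for $i<m$ and surjective on $\pi_m$. Whitehead's theorem says that such
a map is bijective on integral homology in degrees less than $m$ and surjective
in degree $m$, and that the converse holds for maps between simply connected
spaces. See theorem~7.5.9 in~\cite{Spa}, applied to each path component.

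\begin{Prop}\label{Prop:piiso}
The map $p:R\rightarrow S[G]$ is a $\pi_*$-isomorphism.
\end{Prop}

\begin{proof}
Let $k\geq2$. The fiber bundles $O(m)\rightarrow O(m+1)\rightarrow S^m$ show
that $O(k)\rightarrow O(k+n)$ is $(k-1)$-connected. By Gram--Schmidt, so is the
inclusion $GL(\R^k)\rightarrow GL(\R^k\oplus E)$. Replace this inclusion by a
fibration in the usual way:
\[
\{a:I\rightarrow GL(\R^k\oplus E)\;|\;a(1)\in GL(\R^k)\}
\rightarrow GL(\R^k\oplus E)\;,\quad a\mapsto a(0)\quad.
\]
Its fibers are non-empty and $(k-2)$-connected. By definition, the projection
$X(\R^k)\rightarrow G$ is the pullback of this fibration along $P$. So it is a
fibration with the same fibers, and is therefore $(k-1)$-connected.

For any space $Z$, the suspension $Z_+\wedge S^k$ is simply connected, and there
is a natural isomorphism $\tilde{H}_{i+k}(Z_+\wedge S^k)\cong H_i(Z)$. The two
directions of Whitehead's theorem now show that
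\[
p:X(\R^k)_+\wedge S^k\rightarrow G_+\wedge S^k
\]
is $(2k-1)$-connected. For fixed $q$ it is thus an isomorphism on $\pi_{q+k}$
for all large $k$.
\end{proof}

\begin{Prop}\label{Prop:iota}
We have $p_*\tau_*=\iota p_*$ as maps $\pi_*R\rightarrow\pi_*S[G]$.
\end{Prop}

\begin{proof}
Define a based homotopy $H_t:R(\R^k)\wedge S^n\rightarrow G_+\wedge S^{k+n}$ by
\[
H_t((g,a,v),e)=(\bar{g},\,a(t)(v,e))\quad.
\]
Since $a(0)(v,e)=(v,P(g)e)$ and $a(1)(v,e)=(a(1)v,e)$, we have
\[
H_0=\bar{P}\circ(p\wedge\id_{S^n})\quad\text{and}\quad
H_1=(p\tau)\wedge\id_{S^n}\quad.
\]
Given $\beta:S^{q+k}\rightarrow R(\R^k)$, the map
$H_0\circ(\beta\wedge\id_{S^n})$ represents $\iota p_*[\beta]$. It is homotopic
to $H_1\circ(\beta\wedge\id_{S^n})$, which is the $n$-fold suspension of
$p\tau\beta$ and represents $p_*\tau_*[\beta]$.
\end{proof}

\section{The main theorem}\label{sect:main}

It remains to see how $R(G,P)$ depends on the transport. The first lemma allows
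us to add a trivial bundle, and the second to change the connection.

\begin{Lem}\label{Lem:natural}
Let $f:G\rightarrow G'$ be a homomorphism of topological monoids with
involution, which is a homotopy equivalence of spaces. Let $P$ and $P'$ be
transports on $G$ and $G'$ with fibers $E$ and $E\oplus F$, such that
$P'(f(g))=P(g)\oplus\id_F$. Then
\[
f_*:R(G,P)\rightarrow R(G',P')\;,\quad(g,a,v)\mapsto(f(g),a\oplus\id_F,v)
\]
is an equivalence of ring spectra with involution.
\end{Lem}

\begin{proof}
The path $a\oplus\id_F$ starts at $P'(f(g))$ and has the same endpoint in
$GL(V)$ as $a$. So $f_*$ is well defined, and by the formulas of
definition~\ref{Def:R} it is natural and preserves $\eta$, the product and
$\tau$. We have $pf_*=S[f]p$, where $S[f]$ is a homotopy equivalence at each
level. By proposition~\ref{Prop:piiso}, $f_*$ is a $\pi_*$-isomorphism.
\end{proof}

\begin{Lem}\label{Lem:homotopy}
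Let $P_s$, $s\in I$, be transports on $G$ with fiber $E$, such that $P_s(g)$ is
continuous in $(s,g)$. Then there is a pair $(G',P')$ and equivalences of ring
spectra with involution
\[
R(G,P_0)\rightarrow R(G',P')\leftarrow R(G,P_1)\quad.
\]
\end{Lem}

\begin{proof}
Let $G'$ be the space of pairs $(g,c)$, where $g\in G$ and $c$ is a path in
$GL(E)$ starting at $P_0(g)$. The formulas
\[
(g,c)(h,d)=(gh,dc)\quad,\quad\overline{(g,c)}=(\bar{g},c^{-1})
\quad\text{and}\quad P'(g,c)=c(1)
\]
make $G'$ a monoid with involution and $P'$ a transport on it. Shrinking paths
to their starting points shows that the projection $G'\rightarrow G$ is a
homotopy equivalence. Hence so are its two sections
\[
f_0(g)=(g,\,s\mapsto P_0(g))\quad\text{and}\quad
f_1(g)=(g,\,s\mapsto P_s(g))\quad.
\]
Both are homomorphisms of monoids with involution, since every $P_s$ is a
transport. We have $P'f_0=P_0$ and $P'f_1=P_1$, so lemma~\ref{Lem:natural}
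applies with $F=0$.
\end{proof}

We can now prove Kro's theorem.

\begin{Thm}\label{Thm:main}
Let $\xi$ be a vector bundle of rank $n$ over a based smooth manifold $M$. There
is an orthogonal ring spectrum $R_{\xi}$ with an involution $\tau$, and a map of
orthogonal ring spectra $p:R_{\xi}\rightarrow S[\Omega M]$, such that:
\begin{itemize}
\item[i)] $p$ is a $\pi_*$-isomorphism.
\item[ii)] Under $p_*$, the involution $\tau_*$ corresponds to the involution
$\iota$ on $\pi_*S[\Omega M]$ determined by $\xi$.
\item[iii)] Up to equivalence of ring spectra with involution, $R_{\xi}$ depends
only on the stable class of $\xi$. More precisely, if $\xi_0$ and $\xi_1$ are
stably isomorphic, then for any choices made in the construction there are
equivalences $R_{\xi_0}\rightarrow R'\leftarrow R_{\xi_1}$.
\end{itemize}
\end{Thm}

\begin{proof}
Choose a connection $\nabla$ on $\xi$, and put
$R_{\xi}=R(\Omega M,P_{\nabla})$. Proposition~\ref{Prop:ring} provides $\tau$
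and $p$. Parts~i) and~ii) are propositions~\ref{Prop:piiso}
and~\ref{Prop:iota}.

For part~iii), let $\xi_0$ and $\xi_1$ carry arbitrary connections, with
transports $P_0$ and $P_1$. By assumption
$\xi_0\oplus\varepsilon^{r_0}\cong\xi_1\oplus\varepsilon^{r_1}$ for some trivial
bundles $\varepsilon^{r_0}$ and $\varepsilon^{r_1}$. Choose a smooth isomorphism
and use it to regard these sums as one bundle $\zeta$. This is harmless, since
definition~\ref{Def:R} uses only the linear structure of the fiber. Adding the
trivial connection on $\varepsilon^{r_i}$ to the connection on $\xi_i$ gives a
connection $\nabla_i$ on $\zeta$, with $P_{\nabla_i}=P_i\oplus\id$.
Lemma~\ref{Lem:natural}, with $f=\id$, gives equivalences
\[
R_{\xi_i}\rightarrow R(\Omega M,P_{\nabla_i})\quad\text{for $i=0,1$.}
\]
By example~\ref{Exa:loops}, the transports of the connections
$(1-s)\nabla_0+s\nabla_1$ satisfy the hypothesis of lemma~\ref{Lem:homotopy}.
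We get equivalences
\[
R(\Omega M,P_{\nabla_0})\rightarrow R'\leftarrow R(\Omega M,P_{\nabla_1})\quad,
\]
and composing with the maps above completes the proof.
\end{proof}

\begin{Rem}
The theorem does not require a comparison of the involution on $R_{\xi}$ with
the one on Kro's bar construction beyond homotopy groups, and we have not made
one. Kro also conjectures that his involution depends only on the stable
spherical fibration underlying $\xi$, see conjecture~4.3.27 in~\cite{Kro}. Our
formula for $\tau$ uses strict inverses in $GL(V\oplus E)$, and we make no claim
about that conjecture.
\end{Rem}

\end{document}
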